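\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eW}{\mathrm{eW}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\lsl}{\lessapprox}

\title{Extended Wasserstein Approach to Log-Concave Distribution Learning:\\
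Cell-Normalized Estimation and Minimax Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax rates for estimating a log-concave density on $\R^d$ are known under Hellinger and total variation losses.
Under Wasserstein loss the problem has remained open, for two reasons.
First, a log-concave density can be arbitrarily steep and can vanish, which the theory for smooth densities does not cover.
Second, for $p>1$ the distance $W_p$ is not an integral probability metric.
We show that, for every $d\ge1$ and $1\le p<\infty$, the minimax $W_p$ risk is $n^{-\alpha}$ up to logarithmic factors, where
\[
\alpha=\min\Bigl\{\frac12,\ \frac1p,\ \frac{3}{d+4},\ \frac{2+1/p}{d+2}\Bigr\}.
\]
Moreover,
(i) the $W_1$ risk is exactly of order $n^{-3/(d+4)}$ for $d\ge3$;
(ii) one log-concave estimator attains the exponent for all $p$;
(iii) maximum likelihood is polynomially suboptimal in $W_1$ and $W_2$ for $d\ge6$.
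The last term in $\alpha$ comes from thin boundary layers, and it governs $W_2$ when $d>8$.
The proofs attach an artificial conditioning state to each observation and compare cell-normalized laws at equal states, a comparison also used in causal distribution learning.
\end{abstract}

\section{Introduction}

Log-concave distributions include Gaussian laws, exponential laws, and uniform laws on convex bodies, and they form the standard shape-constrained model in several dimensions \cite{CSS10}.
Their estimation is well understood under losses that compare densities pointwise.
For $d\ge2$, and up to logarithmic factors, the minimax rate is $n^{-1/(d+1)}$ in Hellinger distance and $n^{-2/(d+4)}$ in total variation \cite{KS16,DKS17,KDR19}.

Wasserstein distances are the natural losses when an estimate is used for sampling or as an input to optimal transport.
The empirical measure converges in $W_p$ at rate $n^{-1/d}$ when $d>2p$ \cite{FG15}.
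If the density is $s$-smooth and bounded below on a cube, the optimal rate improves to $n^{-(s+1)/(2s+d)}$ for $d\ge3$ \cite{NB22}.

To our knowledge, the optimal Wasserstein rate under log-concavity has not been determined in any dimension $d\ge3$, and neither line of work supplies it.
First, log-concave densities have no uniform modulus of continuity and no lower bound.
They can fall from a constant to almost zero across an unknown convex layer of any width.
Second, transport cost depends on the spatial scale of an error, which Hellinger and total variation bounds do not record.
For $p>1$ it also depends on how much mass is available nearby.

We resolve the problem, and for the exact $W_1$ rate we use an idea that Tamano and Imaizumi \cite{TI26} developed for interventional distributions.
They split a state space into cells, normalize within each cell, and compare laws only at equal states through the extended Wasserstein distance \cite{CHSW25}.
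Our problem has no state, so we create one from the observation itself.
We call the resulting scheme CELLO (Cell-normalized Estimation of Log-concave laws).

The analysis has three parts.
First, when the state is the dyadic cube containing the observation, the cell masses and the cell-normalized laws can be estimated separately. This gives the exact $W_1$ rate.
Second, when the state is the observation plus Gaussian noise, log-concavity bounds $W_p$ by statewise distances integrated over noise levels.
Third, Gaussian smoothing lowers the entropy of the class in the direction normal to the level sets.
We quantify this with a sieve that is accurate outside an exceptional set of prescribed volume.
Table~\ref{tab:comparison} lists the resulting rates, and Appendix~\ref{app:related} credits the tools we use.

\begin{table}[tb]
\centering
\caption{Rates for $d\ge3$, with logarithmic factors omitted. A check mark indicates a matching lower bound over the same class.}
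\label{tab:comparison}
\begin{tabular}{llllc}
\toprule
Class & Study & Metric & Rate & Optimality\\
\midrule\midrule
$C^2$, bounded below & \cite{NB22} & $W_p$ & $n^{-3/(d+4)}$ & \checkmark\\
\midrule
Log-concave & \cite{KS16,KDR19} & Hellinger & $n^{-1/(d+1)}$ & \checkmark\\
Log-concave & \cite{KDR19} & TV & $n^{-2/(d+4)}$ & \checkmark\\
Log-concave & implied by \cite{KDR19} & $W_1$ & $n^{-2/(d+4)}$ & \\
Log-concave & \cite{FG15} & $W_p$, $p<d/2$ & $n^{-1/d}$ & \\
\midrule
Log-concave & CELLO (ours) & $W_1$ & $n^{-3/(d+4)}$ & \checkmark\\
Log-concave & CELLO (ours) & $W_2$ & $n^{-3/(d+4)}\vee n^{-5/(2d+4)}$ & \checkmark\\
Log-concave & CELLO (ours) & $W_p$ & $n^{-\alpha}$ & \checkmark\\
\bottomrule
\end{tabular}
\end{table}

The paper makes three contributions.
\begin{itemize}
\item We determine the minimax $W_1$ risk up to constants for $d\ge3$.
\item We determine the minimax $W_p$ exponent for all $d$ and $p$, including a boundary-layer regime that is absent for smooth densities bounded below.
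\item We prove that log-concave estimators supported on the convex hull of the data, including maximum likelihood, miss this exponent when $d>\max\{5,2p-1\}$.
\end{itemize}

\subsection{Basic Notation}

We identify a density with its law and take log-concave densities to be upper semicontinuous.
The Euclidean norm is $|\cdot|$, $B(x,r)$ is a closed ball, and $\vol$ is Lebesgue measure.
Let $Z\sim\mathcal N(0,I_d)$, let $\gamma_r$ be the density of $rZ$, and write $\mu_r=\mu*\gamma_r$.
The partition of $\R^d$ into dyadic cubes of side $2^{-k}$ is $\Pi_k$.
Constants $C,c>0$ depend only on $(d,p)$ and may change between lines.
We write $A\lesssim B$ for $A\le CB$, $A\asymp B$ for two-sided bounds, and $A\lsl B$ for $A\le C(\log n)^cB$.
Throughout, $n$ exceeds a constant depending on $(d,p)$.

\section{Problem Setup}
\label{sec:setup}

We observe i.i.d.\ outcomes $Y_1,\ldots,Y_n\in\R^d$ with density $f$ and empirical measure $\mu_n$.

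\begin{assumption}[Log-concavity]\label{ass:lc}
The function $\log f$ is concave.
\end{assumption}

\begin{assumption}[Scale]\label{ass:scale}
$\Cov(f)\preceq I_d$.
\end{assumption}

Assumption~\ref{ass:scale} only fixes the unit of length.
Let $\cM$ be the class of densities satisfying both assumptions, and define
\[
\mathcal R_{n,p}\coloneqq\inf_{\hat\mu}\sup_{f\in\cM}\E\,W_p(\hat\mu,f),
\qquad
\alpha\coloneqq\min\Bigl\{\frac12,\frac1p,\frac3{d+4},\frac{2+1/p}{d+2}\Bigr\}.
\]
The infimum runs over all estimators with values in the probability measures on $\R^d$.

Let $\cF$ consist of the log-concave densities with mean in $B(0,1)$ and $\frac12I_d\preceq\Cov(f)\preceq2I_d$.
We construct estimators for $\cF$.
On $\cM$, we standardize one half of the sample with the mean and covariance of the other half, apply the estimator, and map its output back.
This does not affect the rates (Lemma~\ref{lem:standardize}).

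\subsection{What Existing Estimators Attain}

The log-concave maximum likelihood estimator is optimal in Hellinger distance up to logarithmic factors \cite{KS16,KDR19}.
Its support is the convex hull of the data \cite{CSS10}, and this alone limits its Wasserstein accuracy.

\begin{proposition}[Convex-hull barrier]\label{prop:hull}
Let $d\ge2$ and let $f$ be uniform on $B(0,1)$.
If $\hat f$ is almost surely a log-concave density supported in the convex hull of $Y_1,\ldots,Y_n$, then
$\E\,W_p(\hat f,f)\ge cn^{-2/(d+1)}$.
\end{proposition}

We have $\alpha>2/(d+1)$ exactly when $d>\max\{5,2p-1\}$.
In that range, Theorem~\ref{thm:cont} below improves on every such estimator by a power of $n$.

\section{Proposed Method}
\label{sec:method}

\subsection{Preparation: Extended Wasserstein Distance}

Suppose that a state $X$ is generated from the outcome $Y$ by a known Markov kernel.
For $Y\sim f$, let $Q_f$ be the law of $X$, and call the conditional law $f(\cdot\mid x)$ of $Y$ given $X=x$ the cell-normalized law.

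\begin{definition}[Extended Wasserstein distance \cite{CHSW25,TI26}]
For densities $f,g$, set
\[
\eW_p(f,g)\coloneqq\Bigl(\int W_p^p\bigl(f(\cdot\mid x),g(\cdot\mid x)\bigr)\,Q_f(\mathrm dx)\Bigr)^{1/p}.
\]
\end{definition}

This is the transport cost between two joint laws with state marginal $Q_f$ when mass may not change state.
We use two kernels.
Under \emph{discrete conditioning}, $X$ is the cube of $\Pi_J$ containing $Y$.
Under \emph{continuous conditioning} at resolution $r$, $X=Y+rZ$.
In the second case $Q_f=f_r$; we write $\eW_p^{(r)}$ for the distance and $m_{f,r}(x)$ for the mean of $f(\cdot\mid x)$.

\begin{proposition}[Statewise transport inequality]\label{prop:flow}
For $f,g\in\cF$ and $0<r_0<1$,
\begin{equation}\label{eq:flow}
W_p(f_{r_0},g_{r_0})\le W_p(f_1,g_1)+\int_{r_0}^1\eW_p^{(r)}(f,g)\,\frac{\mathrm dr}{r}.
\end{equation}
For every $t>0$, the inequality remains true when $\eW_p^{(r)}(f,g)$ is replaced by
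\begin{equation}\label{eq:flow-truncated}
\bigl\||m_{f,r}-m_{g,r}|\wedge2tr\bigr\|_{L^p(f_r)}+2r\bigl\|(|Z|-t)_+\bigr\|_{L^p}.
\end{equation}
\end{proposition}

Thus a global transport problem reduces to comparisons at equal states, with no lower bound on either density.

\subsection{CELLO: Cell-Normalized Estimation of Log-Concave Laws}

\paragraph{Discrete conditioning.}
Let $\tilde f$ be the minimum-distance estimator of Yatracos over a finite $L^1$-net of $\cF$ (Lemma~\ref{lem:pilot}).
With $J=\lceil\log_2(n)/(d+4)\rceil$, define
\begin{equation}\label{eq:disc-estimator}
\hat\mu^{\disc}\coloneqq\sum_{Q\in\Pi_J}\mu_n(Q)\,\tilde f(\cdot\mid Q),
\end{equation}
where $\tilde f(\cdot\mid Q)$ is uniform on $Q$ if $\tilde f(Q)=0$.
The shape constraint determines the law inside each cell, and the raw counts determine the cell masses.

\paragraph{Continuous conditioning.}
Let $\D=\{2^{-k}:k\in\mathbb N_0,\ 2^{-k}\ge1/(2n)\}$.
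Appendix~\ref{app:critics} constructs a finite collection $\mathfrak S$ of pairs $(r,\cS)$, where $r\in\D$ and $\cS$ is a finite family of Borel sets that serve as critics.
Each critic is a small cube or a set on which one sieve element exceeds another by a prescribed ratio.
Define
\begin{equation}\label{eq:criterion}
\mathfrak d(\mu,\nu)\coloneqq\max_{(r,\cS)\in\mathfrak S}\ \max_{S\in\cS}\
\frac{\bigl|\sqrt{(\mu*\gamma_r)(S)}-\sqrt{(\nu*\gamma_r)(S)}\bigr|}{\sqrt{\log(n|\cS|)}}.
\end{equation}
The estimator $\hat f^{\cont}$ is the first element $g$ of a fixed $L^1$-dense sequence in $\cF$ such that
$\mathfrak d(g,\mu_n)\le\inf_{g'\in\cF}\mathfrak d(g',\mu_n)+n^{-1/2}$.
It is measurable and log-concave, and it does not depend on $p$.

\section{Minimax Optimality: Discrete Conditioning}
\label{sec:disc}

For $p=1$, a single partition is enough.

\begin{theorem}[Discrete-conditioning upper bound]\label{thm:disc}
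For $d\ge3$,
\[
\sup_{f\in\cM}\E\,W_1(\hat\mu^{\disc},f)\le Cn^{-3/(d+4)}.
\]
\end{theorem}

Together with Theorem~\ref{thm:lower} below, this determines the risk up to constants.

\begin{corollary}[Minimax optimality in $W_1$]
For $d\ge3$, $\mathcal R_{n,1}\asymp n^{-3/(d+4)}$.
\end{corollary}

In $W_1$, log-concavity is therefore worth exactly two derivatives, although the class contains discontinuous densities.

\begin{remark}[Role of $p=1$]
Moving mass $\varepsilon$ over a distance $h$ costs $h\varepsilon^{1/p}$ in $W_p$.
The proof of Theorem~\ref{thm:disc} moves misplaced mass directly, so it loses a power of $n$ when $p>1$.
Proposition~\ref{prop:flow} instead spreads the displacement over the surrounding mass.
\end{remark}

\subsection{Proof Sketch}

Put $h=2^{-J}$.
We compare $f$ and $\hat\mu^{\disc}$ through the law that has the true cell masses and the fitted cell-normalized laws.
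Its distance to $f$ is at most $\eW_1(f,\tilde f)\lesssim h\|f-\tilde f\|_1$, which is of order $hn^{-2/(d+4)}$.
Its distance to $\hat\mu^{\disc}$ involves only multinomial errors and is of order $n^{-1/2}h^{1-d/2}$.
Both terms are of order $h^3$.
Appendix~\ref{app:disc} contains the proof.

\section{Minimax Optimality: Continuous Conditioning}
\label{sec:cont}

For general $p$, we use Gaussian cells at all resolutions together.

\begin{theorem}[Continuous-conditioning upper bound]\label{thm:cont}
For every $d\ge1$ and $1\le p<\infty$,
\[
\sup_{f\in\cM}\E\,W_p(\hat f^{\cont},f)\le C(\log n)^cn^{-\alpha}.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every $d\ge1$ and $1\le p<\infty$, $\mathcal R_{n,p}\ge cn^{-\alpha}$.
\end{theorem}

The two theorems identify the minimax exponent in all cases.
The four terms of $\alpha$ come, in order, from the mean, an exponential tail, perturbations in the bulk, and perturbations in a layer of width $n^{-1/(d+2)}$.

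\begin{remark}[Phase transitions]
For $d\ge6$ there are three regimes:
\[
\alpha=
\begin{cases}
3/(d+4), & 1\le p\le(d+4)/(d-2),\\
(2+1/p)/(d+2), & (d+4)/(d-2)\le p\le(d+1)/2,\\
1/p, & p\ge(d+1)/2.
\end{cases}
\]
The $W_1$ and $W_2$ exponents agree if and only if $d\le8$.
\end{remark}

\begin{remark}[Comparison with smooth densities]
Over twice-smooth densities that may vanish, the $W_2$ risk is at least of order $n^{-2/(d+2)}$ for $d\ge6$ \cite{NB22}.
Log-concave densities may vanish and may also jump, yet they can be estimated polynomially faster.
\end{remark}

\subsection{Proof Sketch}

By Proposition~\ref{prop:flow} and local analyticity, a relative error $a$ in $f_r$ on a set of mass $v$ contributes about $(ra)^pv$ to $W_p^p$.
We must therefore bound $v$ for each pair $(r,a)$.
The cube critics show that $v=0$ unless $a\lsl(nr^d)^{-1/2}$, in regions where the density is of constant order.

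The remaining range requires the sieve.
Where $\log f_r$ has slope $1/\tau$, its level sets need only be recorded at spatial intervals of about $r$, because analyticity interpolates between them.
This leaves about $\tau/r$ convex sets, each needed to Hausdorff accuracy $a\tau$.
Steeper points occupy volume about $\tau$ and are discarded.
Pairwise tests over this sieve give
\[
v\lsl\tau+\frac{(\tau/r)(a\tau)^{-(d-1)/2}}{na^2},
\]
and the first term disappears for the smallest $\tau$.
We minimize over $\tau$, maximize over $(r,a)$, and repeat the argument at each density level.

The lower bound places an Assouad family in a spherical layer of width $\tau$.
The potential has curvature at least of order $1/\tau$ there, so bumps of radius $\ell$ may have height $\ell^2/\tau$.
The choices $\tau=1$ and $\tau\asymp\ell$ give the two nonparametric exponents.
Appendix~\ref{app:cont} contains the proofs.

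\section{Conclusion}

We determined the minimax exponent for log-concave distributions under every finite-order Wasserstein distance, and the exact order of the $W_1$ risk for $d\ge3$.
Conditioning on an artificial state made statewise comparison available in an unconditional problem.
For $p>1$ and large $d$, the hardest distributions have thin boundary layers.

The results have three limitations.
The bounds for $p>1$, and for $d\le2$, match only up to logarithmic factors.
The dependence of the constants on $d$ is not tracked.
Finally, both estimators search over very large sieves, and we do not know whether a polynomial-time estimator attains these rates.

\appendix

\section{Detailed Related Work}
\label{app:related}

\paragraph{Log-concave estimation.}
The closest results for our class are the Hellinger and total variation bounds of \cite{KS16,DKS17,KDR19}.
These works also approximate convex level sets.
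Our sieve differs in that it approximates the smoothed density, for which fewer level sets suffice.
On the real line, Wasserstein rates for empirical measures of log-concave laws are treated in \cite{BL19}, and Wasserstein projection onto the class in \cite{MW26}.
For $d=1$, and for $(d,p)=(2,1)$, the exponent $\alpha$ is already attained by the empirical measure \cite{BL19,FG15}.

\paragraph{Wasserstein estimation under smoothness.}
Minimax rates for smooth densities are due to \cite{NB22}, and those for smooth pushforwards in $W_1$ are treated in \cite{SAL24}.
We separate the hypotheses of our lower bound with the same duality inequality as \cite{NB22}.
The new element there is the thin, strongly curved layer.

\paragraph{Conditional distances and finite critic classes.}
The extended Wasserstein distance comes from \cite{CHSW25}.
From \cite{TI26} we take its combination with cell normalization for the exact $W_1$ rate; that work also uses a finite-sieve estimator whose analysis tolerates perturbation.
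Critics indexed by pairs of candidates go back to \cite{Yat85,DL01} and are used for $W_1$ in \cite{SAL24,TI26}.
Minimum-distance estimators for Hellinger loss are studied in \cite{CL26}.

\paragraph{Heat flow and Gaussian mixtures.}
Transport along the heat flow originates in \cite{OV00,KM12}, and Wasserstein bounds in terms of score errors are common in the analysis of diffusion models \cite{KFL22}.
Proposition~\ref{prop:flow} is a variant of these arguments with a truncation step.
Lemma~\ref{lem:local} plays the role of the score-versus-Hellinger inequalities of \cite{JZ09,SG20}, in a pointwise form that serves every $p$.

\section{Notation and Imported Results}

Put $L=\log n$ and $T=3L$. At resolution $r$, put $\rho=r/L^4$ and $\sigma=r/L^6$.
Let $q$ be the conjugate exponent of $p$.
Besides Pr\'ekopa's theorem and the lemmas of Le Cam and Assouad, we use the following results.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
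\item\label{F:env} \emph{Envelope} \cite{KS16}.
There are $A_0,b>0$ such that $f(y)\le e^{A_0-b|y|}$ for every log-concave density with mean in $B(0,1)$ and $\frac12I_d\preceq\Cov(f)\preceq3I_d$.
By taking linear images, there is $c_0>0$ such that $\E e^{c_0|\xi|}\le3/2$ for every centered log-concave $\xi$ with $\Cov(\xi)\preceq I_d$.

\item\label{F:bron} \emph{Convex sets} \cite{Bro76}.
Let $k\ge2$ and $0<\delta\le R$.
The compact convex subsets of a ball of radius $R$ in $\R^k$ can be partitioned into at most $\exp(C(R/\delta)^{(k-1)/2})$ families of Hausdorff diameter at most $\delta$, with the empty set in a family of its own.
For such a set $K$, the set $\{x:\dist(x,\partial K)\le\delta\}$ has volume at most $C\delta R^{k-1}$, and it contains $K\triangle K'$ for every $K'$ in the family of $K$.

\item\label{F:markov} \emph{Markov's inequality} \cite{Kel28}.
A polynomial $P$ of degree at most $k$ satisfies $\max_B|\nabla P|\le k^2R^{-1}\max_B|P|$ on a ball $B$ of radius $R$.

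\item\label{F:yat} \emph{Minimum-distance selection} \cite{Yat85,DL01}.
Given densities $g_1,\ldots,g_M$, there is an estimator $\tilde f$ among them with
$\E\|\tilde f-f\|_1\le3\min_i\|g_i-f\|_1+C\sqrt{\log(2M)/n}$.

\item\label{F:upper} \emph{Upper transport bound.}
Let $p>1$, let $\nu$ be a log-concave density with $\Cov(\nu)\preceq3I_d$, and let $h\nu$ be a probability law with finite $p$th moment.
Then $W_p(h\nu,\nu)\le C\|h-1\|_{L^p(\nu)}$.
This combines $W_p(h\nu,\nu)\le p\|h\nu-\nu\|_{\dot H^{-1,p}(\nu)}$ (\cite[Theorem~5.26]{DNS09}; see \cite[Proposition~2.1]{GKNR22}) with the $L^q$ Poincar\'e inequality for $\nu$ \cite{Bob99,Mil09}.

\item\label{F:lower} \emph{Lower transport bound} \cite[Lemma~3.4 and the remark after it]{MRS10}.
If two densities satisfy $f,g\le K$ and $\varphi\in C_c^\infty(\R^d)$, then
$\int\varphi\,(f-g)\le K^{1/q}\|\nabla\varphi\|_{L^q}W_p(f,g)$.

\item\label{F:conv} \emph{Convergence} \cite{SHD11}.
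If log-concave densities converge weakly to a log-concave density $f$, they converge uniformly on compact subsets of the interior of the support of $f$.
\end{enumerate}

\section{Proofs of Section~\ref{sec:setup}}

\begin{lemma}[Standardization]\label{lem:standardize}
Suppose that an estimator has $W_p$ risk at most $\varepsilon_n$ on $\cF$.
Suppose also that its output always lies in $\cF$, or always lies within $W_p$ distance $\sqrt d$ of the empirical measure of its input.
Then its standardized version has risk at most $\sqrt2\,\varepsilon_{\lceil n/2\rceil}+Cn^{-1/2}$ on $\cM$.
\end{lemma}

\begin{proof}
Let $m,\Sigma$ be the mean and covariance of $f\in\cM$, and let $\hat m,\hat\Sigma$ be their empirical versions on the first $\lfloor n/2\rfloor$ observations.
By \ref{F:env} and Chebyshev's inequality, the event
\[
\tfrac12\Sigma\preceq\hat\Sigma\preceq2\Sigma,\qquad|\Sigma^{-1/2}(\hat m-m)|\le\tfrac12
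\]
has probability at least $1-C/n$.
On this event, and given the first half, the vectors $\hat\Sigma^{-1/2}(Y_i-\hat m)$ of the second half are i.i.d.\ with a density in $\cF$.
The inverse map is $\sqrt2$-Lipschitz, which gives the first term.
In all cases the loss is at most
$C(1+|\hat m-m|+\|\hat\Sigma\|^{1/2})+W_p(\mu',\delta_m)$,
where $\mu'$ is the empirical measure of the second half.
This bound has a uniformly bounded second moment, so Cauchy--Schwarz gives the second term.
\end{proof}

Both of our estimators satisfy the condition on the output, and $\alpha\le1/2$.
It therefore suffices to prove Theorems~\ref{thm:disc} and~\ref{thm:cont} on $\cF$.

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
Write $B=B(0,1)$.
The expected volume of $B$ outside the convex hull is of order $n^{-2/(d+1)}$ \cite{Aff91}.
It thus suffices to prove
\begin{equation}\label{eq:hull}
W_1(g,f)\gtrsim\vol(B\setminus K)
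\end{equation}
for every log-concave density $g$ supported in a compact convex set $K\subset B$.
We may assume that $W_1(g,f)$ is below a small constant.
By \ref{F:conv}, $c\le g\le C$ on $B(0,3/4)$.
Hence $\log g$ has a supergradient $v$ at $0$ with $|v|\le C$.

For a unit vector $\theta$, let $R_\theta=\max\{t:t\theta\in K\}$, and set
\[
G_\theta(t)=g(t\theta)e^{-t\langle v,\theta\rangle},\qquad
H_\theta(t)=t^d(1-t^2)e^{t\langle v,\theta\rangle}.
\]
The function $G_\theta$ is nonincreasing on $[0,\infty)$, is at least $c$ on $[0,3/4]$, and vanishes beyond $R_\theta$.
The function $H_\theta$ is nonnegative on $[0,1]$ and at least $c(1-R_\theta)$ on $[1/2,R_\theta]$.
Let $\varphi(y)=d-(d+2)|y|^2+\langle v,y\rangle(1-|y|^2)$, so that $H_\theta'(t)=t^{d-1}e^{t\langle v,\theta\rangle}\varphi(t\theta)$.
Polar coordinates and integration by parts give
\[
\int\varphi g=\int\!\!\int_0^1H_\theta'G_\theta\dd t\dd\theta
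=\int\!\!\int_{[0,1]}H_\theta\dd(-G_\theta)\dd\theta
\gtrsim\int(1-R_\theta)\dd\theta\ge\vol(B\setminus K).
\]
On the other hand, $\int\varphi f=0$ and $\varphi$ is $C$-Lipschitz on $B$.
This proves \eqref{eq:hull}.
\end{proof}

\section{Proofs of Section~\ref{sec:method}}

For $f\in\cF$ and $0<r\le1$, define the potential $V_f=V_{f,r}\coloneqq A_0-\log f_r$.

\begin{lemma}[Smoothed potentials]\label{lem:potential}
The function $V=V_{f,r}$ satisfies
\[
V(x)\ge b|x|,\qquad
\nabla V(x)=\frac{x-m_{f,r}(x)}{r^2},\qquad
0\preceq\nabla^2V\preceq\frac{I_d}{r^2},\qquad
|\nabla V|\le\frac{\sqrt{2V}}{r}.
\]
Each law $f(\cdot\mid x)$ is log-concave with covariance at most $r^2I_d$.
Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\sqrt V$ is $(1/r)$-Lipschitz;
\item if $V(x)\le3T$, then $|V-V(x)|\le1$ on $B(x,r/L)$;
\item $f_r(\{V>2L\})\lesssim1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pr\'ekopa's theorem shows that $V$ is convex, and \ref{F:env} applies to $f_r$.
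The density of $f(\cdot\mid x)$ is proportional to $f(y)\gamma_r(x-y)$.
Differentiation gives the formula for $\nabla V$ and the identity $\nabla^2V(x)=r^{-2}I_d-r^{-4}\Cov(f(\cdot\mid x))$, which yields both matrix bounds.
The gradient bound follows from
$0\le V(x-r^2\nabla V(x))\le V(x)-r^2|\nabla V(x)|^2/2$.
It implies (i), and (ii) follows because $|\nabla V|\lesssim\sqrt L/r$ on the ball.
Finally, $\int_{\{V>2L\}}e^{-V}\le e^{-L}\int e^{-b|x|/2}\dd x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Let $v_r^f=r\nabla V_{f,r}=(x-m_{f,r})/r$.
The heat equation reads $\partial_rf_r+\operatorname{div}(f_rv_r^f)=0$.
By Lemma~\ref{lem:potential}, $v_r^f$ is smooth, monotone, and $(1/r)$-Lipschitz.
Take an optimal coupling $(X_1,X_1')$ of $f_1$ and $g_1$, and solve $\dot X_r=v_r^f(X_r)$ and $\dot X_r'=v_r^g(X_r')$ backward to $r_0$.
Liouville's formula gives $X_r\sim f_r$ and $X_r'\sim g_r$.

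Monotonicity gives $\langle X_r-X_r',v_r^g(X_r)-v_r^g(X_r')\rangle\ge0$.
Hence, for almost every $r$,
\begin{align*}
-\frac{\mathrm d}{\mathrm dr}|X_r-X_r'|
&\le\min\bigl\{|v_r^f-v_r^g|(X_r),\ |v_r^f(X_r)|+|v_r^g(X_r')|\bigr\}\\
&\le\bigl(|v_r^f-v_r^g|(X_r)\wedge2t\bigr)+(|v_r^f(X_r)|-t)_++(|v_r^g(X_r')|-t)_+.
\end{align*}
Integrate over $[r_0,1]$ and apply Minkowski's inequality.
The first line gives \eqref{eq:flow}, since
$r|v_r^f-v_r^g|(x)=|m_{f,r}-m_{g,r}|(x)\le W_p(f(\cdot\mid x),g(\cdot\mid x))$.
The second line gives \eqref{eq:flow-truncated} by Jensen's inequality, since $v_r^f(Y+rZ)=\E[Z\mid Y+rZ]$ for $Y\sim f$, and likewise for $g$.
\end{proof}

\section{Proofs of Section~\ref{sec:disc}}
\label{app:disc}

The following bound appears in \cite{KDR19} with a logarithmic factor.
We give a short proof of the form needed here.

\begin{lemma}[Pilot estimator]\label{lem:pilot}
There is a minimum-distance estimator with $\sup_{f\in\cF}\E\|\tilde f-f\|_1\lesssim n^{-2/(d+4)}$.
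\end{lemma}

\begin{proof}
For $j\ge1$, let $K_j(f)=\{(y,t):A_0-\log f(y)\le t\le j\}$.
By \ref{F:env}, this is a compact convex subset of a ball of radius $Cj$ in $\R^{d+1}$.
Since $f(y)=e^{A_0}\int_0^\infty e^{-t}\1\{A_0-\log f(y)\le t\}\dd t$, we have
\[
\|f-g\|_1\lesssim\sum_{j\ge1}e^{-j}\vol\bigl(K_j(f)\triangle K_j(g)\bigr).
\]
Put $\delta_j=\varepsilon e^{j/2}$.
For each $j$ with $\delta_j\le1$, record the family of $K_j(f)$ in the partition \ref{F:bron} at accuracy $\delta_j$.
The logarithm of the number of records is at most $C\sum_j(j/\delta_j)^{d/2}\lesssim\varepsilon^{-d/2}$.
If $f$ and $g$ have the same record, then $\vol(K_j(f)\triangle K_j(g))\lesssim\delta_jj^{d+1}$ for every $j$, trivially so when $\delta_j>1$.
Thus $\|f-g\|_1\lesssim\varepsilon$.
Apply \ref{F:yat} to one density from each record, with $\varepsilon=n^{-2/(d+4)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
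Let $h=2^{-J}$ and $\bar\mu=\sum_{Q\in\Pi_J}f(Q)\tilde f(\cdot\mid Q)$.
For each cell with $f(Q)>0$, the triangle inequality gives
$f(Q)\|f(\cdot\mid Q)-\tilde f(\cdot\mid Q)\|_1\le2\int_Q|f-\tilde f|$.
Cells have diameter $\sqrt d\,h$, so transport within cells gives
\begin{equation}\label{eq:within}
W_1(f,\bar\mu)\le\eW_1(f,\tilde f)\le\sqrt d\,h\,\|f-\tilde f\|_1.
\end{equation}

Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$, and let $c_Q$ denote the center of $Q$.
If $Q_0\supset\cdots\supset Q_J=Q$ with $Q_k\in\Pi_k$, then
\[
\int\varphi\dd\tilde f(\cdot\mid Q)=\varphi(c_{Q_0})+\sum_{k=1}^J\bigl(\varphi(c_{Q_k})-\varphi(c_{Q_{k-1}})\bigr)+e_Q,
\qquad|e_Q|\le\sqrt d\,h.
\]
Multiply by $f(Q)-\mu_n(Q)$, sum over $Q\in\Pi_J$, and take the supremum over $\varphi$:
\[
W_1(\bar\mu,\hat\mu^{\disc})\lesssim
\sum_{Q\in\Pi_0}|c_Q|\,|f(Q)-\mu_n(Q)|+\sum_{k=1}^J2^{-k}\sum_{Q\in\Pi_k}|f(Q)-\mu_n(Q)|.
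\]
We have $\E|f(Q)-\mu_n(Q)|\le\sqrt{f(Q)/n}$, and \ref{F:env} gives $\sum_{Q\in\Pi_k}(1+|c_Q|)\sqrt{f(Q)}\lesssim2^{kd/2}$.
For $d\ge3$, the expectation of the last display is therefore at most $Cn^{-1/2}h^{1-d/2}\asymp n^{-3/(d+4)}$.
By Lemma~\ref{lem:pilot}, the expectation of \eqref{eq:within} obeys the same bound.
\end{proof}

\section{Proofs of Section~\ref{sec:cont}}
\label{app:cont}

\subsection{Local Regularity and Stability}

For $f,g\in\cF$ and $0<r\le1$, write $\Delta=V_{g,r}-V_{f,r}=\log(f_r/g_r)$.

\begin{lemma}[Local regularity]\label{lem:local}
Let $x\in\R^d$, $B=B(x,r/L)$, and $M=\max_B|\Delta|$. Then
\[
\max_B|\nabla\Delta|\le CL^3r^{-1}(M+n^{-2}).
\]
If $M\ge n^{-2}$, then $B$ contains a ball of radius $\rho$ on which $\Delta$ has constant sign and $|\Delta|\ge M/2$.
\end{lemma}

\begin{proof}
Let $Y\sim f(\cdot\mid x)$ and $\xi=(Y-m_{f,r}(x))/r$.
Expanding the Gaussian kernel gives, for $\zeta\in\R^d$,
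\[
V_f(x+r\zeta)=V_f(x)+r\langle\nabla V_f(x),\zeta\rangle+\tfrac12|\zeta|^2-\Psi(\zeta),
\qquad\Psi(\zeta)=\log\E e^{\zeta\cdot\xi}.
\]
By Lemma~\ref{lem:potential} and \ref{F:env}, $|\E e^{\zeta\cdot\xi}-1|\le\E e^{c_0|\xi|}-1\le1/2$ for $\zeta\in\mathbb C^d$ with $|\zeta|<c_0$.
On this complex ball, $\Psi$ is holomorphic and $|\Psi|\le1$.
Its homogeneous Taylor term of degree $k$ is therefore bounded by $(|\zeta|/c_0)^k$.
The remainder after degree $\lceil L\rceil$ is at most $n^{-3}$ on $\{|\zeta|\le2/L\}$.
By Cauchy's estimate, its gradient is at most $Ln^{-3}$ on $\{|\zeta|\le1/L\}$.

The same holds for $g$.
Hence a polynomial $P$ of degree at most $\lceil L\rceil$ satisfies $|\Delta-P|\le2n^{-3}$ and $|\nabla(\Delta-P)|\le2Ln^{-3}/r$ on $B$.
The gradient bound now follows from \ref{F:markov}.

For the last claim, take a ball of radius $\rho$ in $B$ that contains a maximizer of $|\Delta|$.
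On it, $\Delta$ varies by at most $2\rho\cdot2CL^3M/r=4CM/L\le M/2$.
\end{proof}

Define
\begin{equation}\label{eq:D}
D(r)\coloneqq\int\frac{|f_r-g_r|^p}{(f_r+g_r)^{p-1}}\asymp\int(|\Delta|\wedge1)^p\,(f_r\vee g_r).
\end{equation}
The comparison uses $|f_r-g_r|/(f_r+g_r)=\tanh(|\Delta|/2)$.
The first integrand is jointly convex in $(f_r,g_r)$.
By Jensen's inequality, further convolution cannot increase its integral, so $D$ is nonincreasing in $r$.

\begin{lemma}[Multiresolution stability]\label{lem:stability}
For $p>1$ and $f,g\in\cF$,
\[
W_p(f,g)\lsl n^{-1/p}+\max_{r\in\D}rD(r)^{1/p}.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:flow} with $r_0=\min\D\le1/n$ and $t=L$.
We have $m_{f,r}-m_{g,r}=r^2\nabla\Delta$.
Each of $W_p(f,f_{r_0})$, $W_p(g,g_{r_0})$, and $\|(|Z|-L)_+\|_{L^p}$ is at most $C/n$.
Therefore
\begin{equation}\label{eq:stab}
W_p(f,g)\lesssim\frac1n+W_p(f_1,g_1)+L\int_{r_0}^1\bigl\|(r|\nabla\Delta|)\wedge1\bigr\|_{L^p(f_r)}\dd r.
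\end{equation}
The two parts of Lemma~\ref{lem:local} give, for every $x$,
\[
\bigl((r|\nabla\Delta(x)|)\wedge1\bigr)^p\lsl n^{-2p}+r^{-d}\int_{B(x,r/L)}(|\Delta(y)|\wedge1)^p\dd y.
\]
If $V_f(x)\le2L$, then $f_r(x)\le ef_r(y)$ for $y$ in this ball, by Lemma~\ref{lem:potential}(ii).
The other points have $f_r$-mass at most $C/n$.
By Fubini's theorem, the integrand in \eqref{eq:stab} is $\lsl D(r)^{1/p}+n^{-1/p}$.
Split $[r_0,1]$ into $O(L)$ dyadic intervals and use the monotonicity of $D$.

It remains to show $W_p(f_1,g_1)\lesssim\varepsilon\coloneqq D(1)^{1/p}$.
Since $W_p(f_1,g_1)\le C$, we may assume that $\varepsilon$ is small.
Let $z=\int f_1\wedge g_1$ and $u=(1-g_1/f_1)_+\le|\Delta|\wedge1$.
Then $1-z=\int uf_1\le\|u\|_{L^p(f_1)}\lesssim\varepsilon$.
The law $\nu=(f_1\wedge g_1)/z$ has density $(1-u)/z$ with respect to $f_1$, so \ref{F:upper} gives $W_p(\nu,f_1)\lesssim\varepsilon$.
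By symmetry, $W_p(\nu,g_1)\lesssim\varepsilon$.
\end{proof}

\subsection{A Sieve with Exceptional Sets}

Write $U_f=\min\{V_{f,r},T\}$.

\begin{lemma}[Sieve for smoothed log-concave laws]\label{lem:sieve}
Let $d\ge3$, $r,a\in\D$, and $\sigma\le\tau\le1$.
The class $\cF$ can be partitioned into $N_\ast$ blocks, where
\[
\log N_\ast\lsl H(r,a,\tau)\coloneqq\frac\tau r\,(a\tau)^{-(d-1)/2}.
\]
Each block has a representative $f^\circ$ and a Borel set $E$ such that $\vol(E)\lsl\tau$ and
\[
|U_f-U_{f^\circ}|\le16a\quad\text{on }\R^d\setminus E
\]
for every $f$ in the block. If $\tau=\sigma$, then $E=\emptyset$.
\end{lemma}

\begin{proof}
For $t\le3T$, the set $K_t(f)=\{V_f\le t\}$ is a compact convex subset of $B(0,3T/b)$.
For $\eta,\delta\in(0,1]$, the \emph{$(\eta,\delta)$-record} of $f$ lists, for each level $t\in\eta\mathbb N_0\cap[0,3T]$, the family of $K_t(f)$ in the partition \ref{F:bron} at accuracy $\delta$.
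The logarithm of the number of such records is $\lsl\eta^{-1}\delta^{-(d-1)/2}$.
Blocks will consist of densities with equal records.
In a given block, fix any member $f^\circ$, let $f$ be another, and write $V^\circ=V_{f^\circ}$ and $V=V_f$.

\medskip\noindent\emph{Case 1: $a\tau>\sigma$.}
Here $\tau>\sigma$. Use the $(a,a\tau)$-record.
The bound on $N_\ast$ holds because $1/a<\tau/\sigma$.
Let $E$ be the union of the closed $a\tau$-neighborhoods of $\partial K_t(f^\circ)$ over the recorded levels.
By \ref{F:bron}, $\vol(E)\lsl\tau$.
A point outside $E$ belongs to $K_t(f)$ and to $K_t(f^\circ)$ for the same recorded levels, so $|U_f-U_{f^\circ}|\le a$ there.

\medskip\noindent\emph{Case 2: $a\tau\le\sigma$.}
Let $\Lambda=\{2^ia/\sigma:i\in\mathbb N_0,\ 2^ia/\sigma\le1/\tau\}$.
For every slope $\lambda\in\Lambda$, use the record with
\[
\eta_\lambda=\lambda\sigma\le1,\qquad\delta_\lambda=a/\lambda\le\sigma.
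\]
Since $|\Lambda|\lesssim L$ and $d\ge3$,
\[
\log N_\ast\lsl\sum_{\lambda\in\Lambda}\sigma^{-1}a^{-(d-1)/2}\lambda^{(d-3)/2}\lsl H(r,a,\tau).
\]

\emph{Step 1: the exceptional set.}
Let
\[
E=\Bigl\{x:V^\circ(x)\le2T,\ \max_{B(x,r)}|\nabla V^\circ|>1/\tau\Bigr\}.
\]
For $x\in E$, Lemma~\ref{lem:potential}(i) gives $V^\circ\le3T$ on $B(x,2r)$.
By convexity, $V^\circ$ oscillates by more than $r/\tau$ on this ball.
The ball thus meets $\partial K_t(f^\circ)$ for all $t$ in a subinterval of $[0,3T]$ of length $r/\tau$.
By Fubini's theorem and \ref{F:bron},
\[
\frac r\tau\vol(E)\le\int_0^{3T}\vol\{x:\dist(x,\partial K_t(f^\circ))\le2r\}\dd t\lsl r.
\]
If $\tau=\sigma$, then $E=\emptyset$, because $|\nabla V^\circ|\le\sqrt{6T}/r<1/\sigma$ on $\{V^\circ\le3T\}$.

\emph{Step 2: points with $V^\circ(x)>2T$.}
Suppose that $V(x)<T$.
The record for $\lambda=a/\sigma$ gives a point $z\in B(x,\sigma)$ with $V^\circ(z)\le T+1$.
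Then $\sqrt{V^\circ(x)}\le\sqrt{T+1}+1<\sqrt{2T}$, a contradiction.
Hence $U_f(x)=U_{f^\circ}(x)=T$.

\emph{Step 3: choice of a slope.}
Now let $x\notin E$ satisfy $V^\circ(x)\le2T$, and put $h=|V(x)-V^\circ(x)|/2$.
We must show $h\le8a$, so we may assume $2h\ge n^{-2}$.
By Lemma~\ref{lem:local}, there is a ball $B'=B(x',\rho)\subset B(x,r/L)$ on which either
\[
\text{(a)}\quad V\ge V^\circ+h
\qquad\text{or}\qquad
\text{(b)}\quad V\le V^\circ-h.
\]
On $B'$ we have $V^\circ\le2T+1$, so all levels used below lie in $[0,3T]$.
For integers $0\le k\le L^2/3$, put
\[
G_k=\max\Bigl\{a/\sigma,\ \max_{B(x',3k\sigma)}|\nabla V^\circ|\Bigr\}.
\]
These balls lie in $B'$, and $a/\sigma\le G_k\le1/\tau$ because $x\notin E$.
The ratio of the two bounds is at most $1/a\le2n<2^{\lfloor L^2/3\rfloor}$.
Hence $G_{k+1}\le2G_k$ for some $k$ with $k+1\le L^2/3$.
Choose $\lambda\in\Lambda$ with $\lambda\le G_k<2\lambda$, and let $y$ maximize $|\nabla V^\circ|$ on $B(x',3k\sigma)$.
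Then
\begin{equation}\label{eq:slope}
B(y,3\sigma)\subset B',\qquad|\nabla V^\circ|\le4\lambda\ \text{ on }B(y,3\sigma).
\end{equation}

\emph{Step 4: the case $|\nabla V^\circ(y)|\ge\lambda$.}
Along the segment of length $\sigma$ from $y$ in the direction $\nabla V^\circ(y)$, the function $V^\circ$ has derivative at least $\lambda$.
It increases by at least $\eta_\lambda$, so some point $z$ of the segment has $V^\circ(z)=t$ for a level $t$ of the $\lambda$-record, and $\nabla V^\circ(z)\ne0$.

In case (a), choose $z'\in K_t(f)$ with $|z'-z|\le\delta_\lambda$. By \eqref{eq:slope},
\[
h\le V(z')-V^\circ(z')\le V^\circ(z)-V^\circ(z')\le4\lambda\delta_\lambda=4a.
\]
In case (b), let $z'=z+2\delta_\lambda\nabla V^\circ(z)/|\nabla V^\circ(z)|$.
This point lies in $B(y,3\sigma)$ and is at distance $2\delta_\lambda$ from $K_t(f^\circ)$, so $z'\notin K_t(f)$. Thus
\[
h\le V^\circ(z')-V(z')\le V^\circ(z')-V^\circ(z)\le8\lambda\delta_\lambda=8a.
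\]

\emph{Step 5: the case $|\nabla V^\circ(y)|<\lambda$.}
Then $G_k=\lambda=a/\sigma$, so $\eta_\lambda=a$ and $\delta_\lambda=\sigma$.
By \eqref{eq:slope}, $|V^\circ-V^\circ(y)|\le4a$ on $B(y,\sigma)$.
In case (a), the record gives $z'\in B(y,\sigma)$ with $V^\circ(z')+h\le V(z')\le V^\circ(y)+a$.
In case (b), it gives $z'\in B(y,\sigma)$ with $V^\circ(z')\le V(y)+a\le V^\circ(y)-h+a$.
In both cases $h\le5a$.
\end{proof}

\subsection{Critics and Concentration}
\label{app:critics}

For each $r\in\D$, the collection $\mathfrak S$ pairs $r$ with the following families.
\begin{itemize}
\item The \emph{cube family} consists of the cubes of a fixed grid that have diameter $\rho$ and lie in $B(0,3T/b)$.
It satisfies $\log(n|\cS|)\lesssim L$.
\item If $d\ge3$, there is a \emph{sieve family} for each $a\in\D$ and each $\tau\in\{2^i\sigma:i\in\mathbb N_0\}\cap[\sigma,1]$.
It consists of the sets
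\begin{equation}\label{eq:critic}
S=\bigl\{U_{g^\circ}-U_{f^\circ}>33a,\ |U_{f^\circ}-j|\le17\bigr\}\setminus(E\cup E'),
\end{equation}
where $(f^\circ,E)$ and $(g^\circ,E')$ range over the blocks of Lemma~\ref{lem:sieve} and $j$ ranges over the integers in $[0,2L]$.
Since $H\ge L^{-6}$, it satisfies $\log(n|\cS|)\lsl H(r,a,\tau)$.
\end{itemize}
In total, $|\mathfrak S|\lesssim L^3$.

\begin{lemma}[Agreement on critics]\label{lem:concentration}
For $f\in\cF$, $\mathfrak d(f,\hat f^{\cont})\le4n^{-1/2}$ with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
The variable $\hat m=(\mu_n*\gamma_r)(S)$ is an average of $n$ i.i.d.\ variables in $[0,1]$ with mean $m=f_r(S)$.
The Bernoulli relative entropy satisfies $\mathrm{kl}(x\,\|\,m)\ge(\sqrt x-\sqrt m)^2$.
The Chernoff--Hoeffding bound therefore gives $\mathbb P(|\sqrt{\hat m}-\sqrt m|>u)\le2e^{-nu^2}$.
Take $nu^2=2\log(n|\cS|)$ and sum over all critics.
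Then $\mathfrak d(f,\mu_n)\le\sqrt{2/n}$ outside an event of probability $2|\mathfrak S|/n^2\le1/n$.
The definition of $\hat f^{\cont}$ and the triangle inequality give $\mathfrak d(f,\hat f^{\cont})\le(2\sqrt2+1)n^{-1/2}$.
\end{proof}

\subsection{Continuous-Conditioning Upper Bound}

\begin{proposition}[Fixed-resolution bound]\label{prop:fixed}
If $f,g\in\cF$ and $\mathfrak d(f,g)\le4n^{-1/2}$, then $r^pD(r)\lsl n^{-p\alpha}$ for every $r\in\D$.
\end{proposition}

\begin{proof}
\emph{Step 1: stratification.}
By symmetry, it suffices to bound the part of the second integral in \eqref{eq:D} where $\Delta\ge0$.
There $f_r\vee g_r=f_r=e^{A_0-V_f}$.
The sets $\{V_f>2L\}$ and $\{\Delta\le65/n\}$ contribute at most $C/n\le Cn^{-p\alpha}$.
At any other point, the largest $a\in\D$ with $65a<\Delta$ satisfies $\Delta\wedge1\le130a$.
The remaining contribution to $r^pD(r)$ is thus at most
\[
C\sum_{0\le j\le2L}\ \sum_{a\in\D}e^{-j}(ra)^p\vol(A_{j,a}),
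\qquad A_{j,a}=\{j\le V_f<j+1,\ \Delta>65a\}.
\]
Fix $(j,a)$, and write $N=ne^{-j}$, $s=ra\le1$, and $v=\vol(A_{j,a})$. We will prove
\begin{equation}\label{eq:goal}
s^pv\lsl N^{-p\alpha}.
\end{equation}
This suffices, because there are $O(L^2)$ terms and $p\alpha\le1$ gives $e^{-j}N^{-p\alpha}\le n^{-p\alpha}$.
Since $V_f(x)\ge b|x|$, we have $v\lsl1$.
We may therefore assume $N>1$ and $v>0$.

We use the following observation twice.
Let $S$ belong to a family $\cS$ at resolution $r$.
Suppose that, on $S$, $\Delta$ has constant sign, $|\Delta|\ge a$, and $V_f\le j+33$.
Then $|\sqrt{f_r(S)}-\sqrt{g_r(S)}|\ge(1-e^{-a/2})\sqrt{f_r(S)}$, and the hypothesis gives
\begin{equation}\label{eq:test}
\vol(S)\lesssim\frac{\log(n|\cS|)}{Na^2}.
\end{equation}

\emph{Step 2: cube critics.}
Take $x\in A_{j,a}$.
By Lemmas~\ref{lem:local} and~\ref{lem:potential}(ii), there is a ball of radius $\rho$ on which $\Delta$ has constant sign, $|\Delta|\ge a$, and $V_f\le j+2$.
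The grid cube containing its center lies in this ball and belongs to the cube family.
By \eqref{eq:test}, $Na^2r^d\lsl1$, that is,
\begin{equation}\label{eq:cube}
Ns^2r^{d-2}\lsl1.
\end{equation}
If $d\le2$, then $s\lsl N^{-1/2}$, and \eqref{eq:goal} follows.
Assume $d\ge3$ from now on.

\emph{Step 3: sieve critics.}
Fix a grid value of $\tau$, and let $S$ be the set \eqref{eq:critic} for the blocks of $f$ and $g$.
Note that $j+66<T$.
On $A_{j,a}$ we have $U_f=V_f$ and $U_g-U_f>65a$.
Lemma~\ref{lem:sieve} then gives $A_{j,a}\subset S\cup E\cup E'$.
On $S$, the same lemma gives $U_f\le j+33$, so $V_f=U_f$ and $\Delta\ge U_g-U_f>a$.
By \eqref{eq:test},
\begin{equation}\label{eq:volume}
v\lsl\tau\1\{\tau>\sigma\}+\frac{H(r,a,\tau)}{Na^2}
=\tau\1\{\tau>\sigma\}+\tau\Bigl(\frac{\tau_0}{\tau}\Bigr)^{(d-1)/2},
\qquad
\tau_0\coloneqq\frac rs\Bigl(\frac r{Ns^2}\Bigr)^{2/(d-1)}.
\end{equation}
The choice $\tau=\sigma$ yields
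\begin{equation}\label{eq:thin}
v\lsl r\Bigl(\frac{\tau_0}r\Bigr)^{(d-1)/2}=\frac{r^2s^{-(d-1)/2}}{Ns^2}.
\end{equation}
We also have $v\lsl\tau_0$.
If $\tau_0>1$, this is immediate.
If $\sigma\le\tau_0\le1$, use \eqref{eq:volume} with a grid value $\tau\in(\tau_0/2,\tau_0]$.
If $\tau_0<\sigma$, use \eqref{eq:thin} with $\tau_0\le r$ and $d\ge3$.

\emph{Step 4: optimization.}
Put $u=(Ns^2)^{-1/(d-2)}$. By \eqref{eq:cube}, $r\lsl u$.
For fixed $s$, both $\tau_0$ and \eqref{eq:thin} are increasing powers of $r$, so
\begin{equation}\label{eq:three}
s^pv\lsl\min\bigl\{s^p,\ s^{p-1}u^3,\ s^{p-(d-1)/2}u^d\bigr\}.
\end{equation}
For fixed $N$, each entry is a multiple of a power of $s$, and so it is maximized on any interval at an endpoint.
Let $s_1=N^{-3/(d+4)}\le s_2=N^{-2/(d+2)}$.
Then $u=N^{-1/(d+4)}$ at $s_1$, and $u=N^{-1/(d+2)}$ at $s_2$.
\begin{itemize}
\item On $(0,s_1]$, the first entry is at most $N^{-3p/(d+4)}$.
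\item On $[s_1,s_2]$, the second entry has endpoint values $N^{-3p/(d+4)}$ and $N^{-(2p+1)/(d+2)}$.
\item On $[s_2,1]$, the third entry has endpoint values $N^{-(2p+1)/(d+2)}$ and $N^{-d/(d-2)}\le N^{-1}$.
\end{itemize}
All these values are at most $N^{-p\alpha}$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The exponent $\alpha$ is constant for $p$ near $1$, and $W_1\le W_p$, so we may assume $p>1$.
Let $f\in\cF$.
On the event of Lemma~\ref{lem:concentration}, Proposition~\ref{prop:fixed} and Lemma~\ref{lem:stability} give
$W_p(f,\hat f^{\cont})\lsl n^{-1/p}+n^{-\alpha}\le2n^{-\alpha}$.
The complement has probability at most $1/n$, and $\cF$ has bounded $W_p$ diameter by \ref{F:env}.
Lemma~\ref{lem:standardize} extends the bound to $\cM$.
\end{proof}

\subsection{Minimax Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
All densities below have covariance at most $CI_d$.
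A fixed dilation places them in $\cM$ and changes $W_p$ by a constant factor.

\emph{Step 1: mean and tail.}
Two standard Gaussian laws whose means differ by $n^{-1/2}$ are at $W_p$ distance $n^{-1/2}$.
Their $n$-fold products are at total variation distance at most $1/2$, so Le Cam's lemma gives $\mathcal R_{n,p}\gtrsim n^{-1/2}$.

Next, let $f$ be the product of $d$ standard exponential densities, and let $g$ be $f$ conditioned on $\{y_1\le\log(2n)\}$.
Their total variation distance is $1/(2n)$.
Every coupling moves the mass $f(\{y_1>\log(2n)+1\})=1/(2en)$ by at least one.
Le Cam's lemma gives $\mathcal R_{n,p}\gtrsim n^{-1/p}$.

\emph{Step 2: a curved layer.}
Let $0<\tau\le1$ and $0<\ell\le\tau/4$ satisfy $n\ell^{d+4}\le\tau^2$. Put
\[
V_0(y)=\tau^{-2}(|y|-1)_+^2,\qquad
z_0=\int e^{-V_0}\asymp1,\qquad
\mathcal A=\{1+\tau\le|y|\le1+2\tau\}.
\]
The function $V_0$ is convex.
On $\mathcal A$, its Hessian has radial eigenvalue $2/\tau^2$ and tangential eigenvalues $2(|y|-1)/(\tau^2|y|)$.
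Hence, on $\mathcal A$,
\begin{equation}\label{eq:layer}
1\le V_0\le4,\qquad|\nabla V_0|\le\frac4\tau,\qquad
\frac{2}{3\tau}I_d\preceq\nabla^2V_0\preceq\frac4{\tau^2}I_d.
\end{equation}
Choose $M\asymp\tau\ell^{-d}$ disjoint balls $B(y_k,\ell)\subset\mathcal A$.
Fix a nonzero smooth $\psi$ supported in $B(0,1/2)$ with $\int\psi=0$, and let $\psi_k(y)=\psi((y-y_k)/\ell)$.
For a small constant $c_1$ and $\theta\in\{0,1\}^M$, define
\[
f_\theta=z_0^{-1}\Bigl(e^{-V_0}+a\sum_{k=1}^M\theta_k\psi_k\Bigr),\qquad a=c_1\ell^2/\tau.
\]
For small $c_1$, these are probability densities with $f_\theta\asymp e^{-V_0}$.
On the $k$th ball,
\[
-\log(z_0f_\theta)=V_0-\log\bigl(1+a\theta_k\psi_ke^{V_0}\bigr).
\]
By \eqref{eq:layer} and $\ell\le\tau$, the Hessian of the logarithm on the right has norm at most $Ca/\ell^2=Cc_1/\tau$.
For small $c_1$, $-\log f_\theta$ is therefore locally convex everywhere, and so $f_\theta$ is log-concave.

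\emph{Step 3: separation and testing.}
Suppose that $\theta$ and $\theta'$ differ in $m\ge1$ coordinates, and let $\varphi=\sum_k(\theta_k-\theta_k')\psi_k$.
Then $\int\varphi\,(f_\theta-f_{\theta'})\asymp am\ell^d$ and $\|\nabla\varphi\|_{L^q}\lesssim\ell^{-1}(m\ell^d)^{1/q}$.
By \ref{F:lower},
\begin{equation}\label{eq:separation}
W_p(f_\theta,f_{\theta'})\gtrsim a\ell\,(m\ell^d)^{1/p}\gtrsim a\ell\,\tau^{1/p}\,\frac mM.
\end{equation}
If $m=1$, the squared Hellinger distance is at most $Ca^2\ell^d\le Cc_1^2/n$.
For small $c_1$, the $n$-fold products are then at total variation distance at most $1/2$.

Given an estimator $\hat\mu$, let $\hat\theta$ minimize $W_p(\hat\mu,f_{\theta'})$ over $\theta'$.
Then $W_p(f_{\hat\theta},f_\theta)\le2W_p(\hat\mu,f_\theta)$.
By Assouad's lemma, for some $\theta$ the expected Hamming distance between $\hat\theta$ and $\theta$ is at least $M/4$.
With \eqref{eq:separation}, this gives
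\[
\mathcal R_{n,p}\gtrsim\ell^3\tau^{1/p-1}.
\]
The choice $\tau=1$, $\ell=n^{-1/(d+4)}/4$ gives the rate $n^{-3/(d+4)}$.
The choice $\tau=n^{-1/(d+2)}$, $\ell=\tau/4$ gives the rate $n^{-(2+1/p)/(d+2)}$.
Together with Step 1, these bounds prove the theorem.
\end{proof}

\end{document}
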